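\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{RK}{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathcal C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Perturbation compactness for CCE manifolds]{A short proof of perturbation
compactness for conformally compact Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the compactness theorems of Chang, Ge, Jin and Qing for
conformally compact Einstein manifolds of dimension $d\ge4$. One argument covers even
and odd dimensions, and it loses no derivatives between the boundary and the interior.
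The estimates at the boundary come from the maximum principle and ordinary differential
equations.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}

Let $\overline X$ be a compact connected manifold of dimension $d=n+1\ge4$, with
interior $X$ and boundary $M$, and let $r$ be a defining function for $M$. A metric
$g^+$ on $X$ is conformally compact Einstein (CCE) if $Ric[g^+]=-ng^+$ and $r^2g^+$
extends to a metric on $\overline X$. The conformal class of the metric $h$ induced on
$M$ does not depend on $r$, and is called the conformal infinity. We take $h$ to be
smooth and the extension to be at least $C^2$.

The compactness problem asks whether control of $h$ gives control of a suitable
compactification of $g^+$. Formal expansions cannot answer it. In the expansion of
$r^2g^+$ in powers of the geodesic defining function, the coefficient of $r^{n}$ is not
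locally determined by $h$. When $d$ is odd there is also a term $r^n\log r$, which limits
the regularity one can expect \cite{FG12}.

In dimension four, compactness theorems were obtained by Anderson \cite{An2}, Chang--Ge
\cite{CG} and Chang--Ge--Qing \cite{CGQ}. Chang--Ge--Jin--Qing \cite{CGJQ} treated all
dimensions under a smallness condition, and deduced that the metrics of Graham--Lee
\cite{GL} are globally unique. More recent work includes a four-dimensional compactness
theorem in which topological hypotheses take the place of smallness \cite{CG2}, and
Liouville theorems for flat conformal infinity \cite{CG3,LW,MWYZ}.

The compactification used in \cite{CGJQ} is the adapted metric $g^*=\rho^2g^+$. If $[h]$
has positive Yamabe constant, there is a unique $\rho=e^\phi$ with
\begin{equation}\label{adapted}
-\Delta_{g^+}\phi=\frac{d+2}{2}+\frac{d-4}{2}\,|d\phi|^2_{g^+},\qquad g^*|_{TM}=h .
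\end{equation}
For $d=4$ this is the compactification of Fefferman--Graham \cite{FG}. For $d>4$ it is
that of Case--Chang \cite[Section 6]{CC}, since \eqref{adapted} says that
$v=\rho^{(d-4)/2}$ solves $-\Delta_{g^+}v=\frac{(d-1)^2-9}{4}v$. The purpose of this
paper is to give a short proof of the following theorem.

\begin{theo}\label{main}
Given $d\ge4$ and $Y_0>0$, there is $\delta_0>0$ with the following property. Let
$k\ge3$, with $k\le d-2$ if $d$ is odd, and let $0<\gamma\le1$. Let $(X_i,g_i^+)$ be CCE
manifolds of dimension $d$ with conformal infinities $[h_i]$. Assume that $h_i$ has
non-negative scalar curvature, that $Y(\p X_i,[h_i])\ge Y_0$, and that $\{h_i\}$ is
precompact in the $C^{k,\gamma}$ Cheeger--Gromov topology. Assume also that, for each $i$,
\begin{enumerate}
\item[$(1')$] $\int_{X_i}(|W|^{d/2}\,dvol)[g_i^+]<\delta_0$, \quad or
\item[$(1'')$] $Y(\p X_i,[h_i])\ge Y(\mathbb S^{d-1})-\delta_0$.
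\end{enumerate}
Then, along a subsequence, there are diffeomorphisms
$\Phi_i:\overline X_\infty\to\overline X_i$ such that $\Phi_i^*g_i^*$ converges to a metric in
$C^{k,\gamma'}(\overline X_\infty)$ for all $\gamma'<\gamma$.

If the boundaries are identified with one manifold $M$ on which the $h_i$ converge in
$C^{k,\gamma'}$ for all $\gamma'<\gamma$, then $\overline X_\infty$ can be taken to be one
of the $\overline X_i$, and each $\Phi_i$ to be the identity on $M$.
\end{theo}

\begin{RK}
Theorem \ref{main} contains both compactness theorems of \cite{CGJQ}. Their Theorem 1.1
is the case of even $d$ and $k\ge\max(3,d-2)$. Their Theorem 1.2 is the case $k=3$,
$\gamma=1$, under the stronger assumption that $\{h_i\}$ is compact in $C^6$. Here
$\delta_0$ depends neither on the family $\{h_i\}$ nor on the topology. We do not revisit
the applications to uniqueness and non-existence given in \cite{CGJQ}.
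\end{RK}

As in \cite{CG,CGQ,CGJQ}, we first prove regularity under a curvature bound, and then
obtain that bound by rescaling. Both steps are done differently.

For regularity, \cite{CGJQ} uses the obstruction tensor when $d$ is even
(cf.\ \cite{He}). In general it uses a gauged Einstein equation and Fredholm theory in
weighted spaces (cf.\ \cite{CDLS}). We use instead the tensor
$S=-\rho^{-1}\nabla^2\rho$, whose components satisfy scalar equations with principal part
$\rho\Delta-(d-4)\nabla_{\nabla\rho}$. We follow the gradient lines of $\rho$ starting
from an \emph{interior} level set, where every derivative is under control. In the
resulting coordinates the metric is an integral of $\rho S$, and it is two derivatives
better than $S$. So there is no gauge to solve for, and no boundary Schauder theory is
needed.

For the curvature bound, we compare $\log\rho$ with the distance to one of its level sets,
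by a single application of the maximum principle. This replaces the injectivity radius
estimates for $g^*$, the boundary and interior blow-up limits, and the Liouville theorem
for biharmonic functions in \cite{CGJQ}.

Several ingredients are borrowed. Our equations for $S$ are forms of the $Q$-curvature and
Bach equations in \cite[Section 2]{CGJQ}. Estimating tangential derivatives by barriers,
and normal derivatives by an ODE, is the method used for minimal graphs in hyperbolic
space \cite{Lin,HJ}. Recovering boundary regularity by integrating interior curvature
estimates is close in spirit to \cite{BG}. The gradient flow of $\rho$, started from the
boundary, appears in \cite{CG3}.

Section \ref{prelim} derives the equations and states the known results that we use.
Section \ref{bdy} proves the boundary estimate. Section \ref{proof} proves the curvature
bound and Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

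From now on we write $g=g^*$. Operators, norms and curvatures refer to $g$ unless they
carry the symbol $+$. We always assume that $R_h\ge0$ and $Y(M,[h])\ge Y_0$.

\subsection{Basic properties of adapted metrics}\label{basic}

By \cite{CDLS}, in suitable collar coordinates $g^+$ has a compactification that is smooth
when $d$ is even, and $C^{d-2,\theta}$ for all $\theta<1$ when $d$ is odd. The same then
holds for $\rho$ and $g$; see \cite{FG,GZ} and \cite[Theorem 1.1(a)]{WZ}. This standing
regularity, also assumed in \cite{CGJQ}, comes with no uniform bound. It is the only place
where the parity of $d$ matters. Note that replacing $h$ by $c^2h$ replaces $\rho$ by
$c\rho$ and $g$ by $c^2g$.

Set
\[
N=\nabla\rho,\qquad \lambda=|N|^2=|d\phi|_+^2,\qquad
J=\frac{1-\lambda}{\rho^2},\qquad S=-\frac{\nabla^2\rho}{\rho}.
\]
The conformal change formula for the Hessian gives
\begin{equation}\label{hess}
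\nabla_+^2\phi=d\phi\otimes d\phi-\lambda g^+-S .
\end{equation}
Comparing its trace with \eqref{adapted}, and then using the conformal change formula for
the Ricci tensor, we get
\begin{equation}\label{ric}
\tr S=\frac{d+2}{2}J,\qquad Ric=(d-2)S-\frac{d-4}{2}Jg,\qquad R=2(d-1)J .
\end{equation}
In particular $J$ and $S$ are linear in the curvature of $g$. Differentiating
$|N|^2=1-\rho^2J$ gives
\begin{equation}\label{SN}
S(N,\cdot)=J\,d\rho+\tfrac12\rho\,dJ .
\end{equation}

\begin{lemm}\label{lip}
We have $|d\phi|_+\le1$ on $X$.
\end{lemm}

\begin{proof}
If $R_h>0$, then the adapted metric has positive scalar curvature
(\cite[Proposition 6.4]{CC}; for $d=4$ see \cite[Lemma 4.2]{CG}), so $\lambda<1$. In
general, let $\psi>0$ be a first eigenfunction of the conformal Laplacian of $h$. For $t>0$
the metric $(1+t\psi)^{4/(n-2)}h$ has positive scalar curvature, so the corresponding
solution $\phi_t$ of \eqref{adapted} is $1$-Lipschitz for $g^+$. The difference
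$\phi_t-\phi$ solves a linear elliptic equation with no zeroth order term, and has boundary
values $O(t)$. By the maximum principle, $\phi_t\to\phi$ uniformly.
\end{proof}

\subsection{Elliptic equations for the adapted metrics}

We write $A*B$ for a linear combination of contractions of $A\otimes B$ with the metric.

\begin{lemm}\label{eqs}
In $X$,
\begin{align}
\Delta J&=(d+2)J^2-2|S|^2,\label{eqJ}\\
\rho\Delta S-(d-4)\nabla_NS&=\frac{6-d}{2}\rho\nabla^2J+\nabla J*N+\rho\,Rm*Rm .\label{eqS}
\end{align}
On $M$,
\begin{equation}\label{data}
(d-2)J=R_h,\qquad S(N,\cdot)=J\,d\rho,\qquad (d-3)S|_{TM}=Ric_h+\frac{d-4}{2}Jh .
\end{equation}
\end{lemm}

\begin{proof}
The contracted Bianchi identity and \eqref{ric} give $\operatorname{div}S=\frac32dJ$. So
the divergence of \eqref{SN} reads
\[
\tfrac32NJ-\rho|S|^2=\tfrac32NJ-\tfrac{d+2}{2}\rho J^2+\tfrac12\rho\Delta J,
\]
which is \eqref{eqJ}. For \eqref{eqS} we use the commutation formula
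\[
\Delta\nabla^2_{\mu\nu}\rho=\nabla^2_{\mu\nu}\Delta\rho
+(\nabla_\mu R_{\nu\kappa}+\nabla_\nu R_{\mu\kappa}-\nabla_\kappa R_{\mu\nu})N^\kappa
+Rm*\nabla^2\rho .
\]
Substitute $\nabla^2\rho=-\rho S$ and $\Delta\rho=-\frac{d+2}{2}\rho J$. Modulo terms
$\nabla J*N$ and $\rho\,Rm*Rm$, the formula becomes
\[
\rho\Delta S_{\mu\nu}+2\nabla_NS_{\mu\nu}\equiv\tfrac{d+2}{2}\rho\nabla^2_{\mu\nu}J
-(\nabla_\mu R_{\nu\kappa}+\nabla_\nu R_{\mu\kappa})N^\kappa+(d-2)\nabla_NS_{\mu\nu}.
\]
By \eqref{ric} and \eqref{SN}, $Ric(N,\cdot)=\frac d2J\,d\rho+\frac{d-2}{2}\rho\,dJ$.
Differentiating, we get
$N^\kappa\nabla_\mu R_{\nu\kappa}\equiv\frac{d-2}{2}\rho\nabla^2_{\mu\nu}J$, and \eqref{eqS}
follows.

On $M$ we have $|N|=1$, $\nabla^2\rho=0$ and $\nabla^3\rho=-d\rho\otimes S$. Thus $M$ is
totally geodesic, and the Ricci identity gives $\langle Rm(e,N)N,e\rangle=S(e,e)$ for
$e\in TM$. The Gauss equation and \eqref{ric} now give the third identity in \eqref{data}.
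The second is \eqref{SN}. It shows that $\tr_h(S|_{TM})=\frac d2J$, so the first is the
trace of the third.
\end{proof}

\subsection{Some results in Riemannian geometry}

We use the following known facts.

\smallskip\noindent
(A) (Li--Qing--Shi \cite{LQS}, building on \cite{DJ}.) If $Y(M,[h])>0$, every geodesic
ball of $g^+$ has volume at least $(Y(M,[h])/Y(\mathbb S^n))^{n/2}$ times that of the
hyperbolic ball of the same radius. Moreover, for each $\eps>0$ there is
$\delta(d,\eps)>0$ such that $Y(M,[h])\ge Y(\mathbb S^n)-\delta$ implies $|W^+|_+\le\eps$
on $X$.

\smallskip\noindent
(B) ($\eps$-regularity \cite{An1,BKN}.) On a complete $d$-manifold with Einstein constant
$-n$, let $B$ be a unit ball with center $p$ and volume at least $v>0$. If
$\|W\|_{L^{d/2}(B)}\le\eps(d,v)$, then $|W|(p)\le C(d,v)\|W\|_{L^{d/2}(B)}$.

\smallskip\noindent
(C) (Cheeger--Gromov compactness in charts; see \cite[Section 11.3]{Pe} and, for
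boundaries, \cite[Section 3]{AKKLT}.) Consider compact connected Riemannian manifolds with
boundary, of bounded volume. Suppose that every ball of some fixed radius lies in an
interior or boundary chart of fixed size. Suppose that in these charts the metric is
uniformly equivalent to the Euclidean one, and uniformly bounded in $C^{k,\gamma'}$ for
each $\gamma'<\gamma$. Then a subsequence converges, after pull-back by diffeomorphisms, in
$C^{k,\gamma'}$ for each $\gamma'<\gamma$.

\smallskip
By (A) and (B), for any $\eps>0$ we can choose $\delta_0=\delta_0(d,Y_0,\eps)$ so that
each of $(1')$ and $(1'')$ implies
\begin{equation}\label{pinch}
|W^+|_+\le\eps\quad\text{on }X .
\end{equation}
We use the smallness assumptions only through \eqref{pinch}.

\subsection{Interior regularity}

\begin{lemm}\label{interior}
Suppose that $|W^+|_+\le1$. Then the injectivity radius of $g^+$ is bounded below, and for
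all $j\ge0$
\begin{gather}
|\nabla_+^jRm^+|_++|\nabla_+^{j+1}\phi|_+\le C_j,\label{int1}\\
|\nabla^jRm|\le C_j\rho^{-2-j},\qquad|\nabla^j\rho|\le C_j\rho^{1-j}.\label{int2}
\end{gather}
The bounds depend only on $d$, $Y_0$ and $j$.
\end{lemm}

\begin{proof}
The curvature of $g^+$ is bounded, so the volume bound in (A) bounds the injectivity
radius from below \cite{CGT}. Since $g^+$ is Einstein, it is bounded in $C^\infty$ in
harmonic charts of a fixed size. By Lemma \ref{lip}, the right side of \eqref{adapted} is
bounded. Interior elliptic estimates for $\phi-\phi(p)$ in the chart around $p$ then give
\eqref{int1}. Writing $g=\rho(p)^2e^{2(\phi-\phi(p))}g^+$ in this chart gives \eqref{int2}.
\end{proof}

\section{Boundary regularity in all dimensions}\label{bdy}

For a tensor $T$ on $(M,h)$, let
$\|T\|_{C^{l,\gamma}}=\sum_{j\le l}\sup|\nabla_h^jT|+[\nabla_h^lT]_\gamma$, where the
H\"older seminorm is defined by parallel transport along geodesic segments. In this section
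$k\ge2$, with $k\le d-2$ if $d$ is odd, and $0<\gamma\le1$. We assume
\begin{equation}\tag{H}
|W^+|_+\le1,\qquad|Rm|\le1,\qquad\|Ric_h\|_{C^{k-2,\gamma}}\le1 .
\end{equation}
Constants depend only on $d,k,\gamma,Y_0$, on the order of differentiation, and on the
exponents that appear in the estimate. We call such constants \emph{controlled}.

\subsection{Coordinates near the boundary}

By (H) there is $y_0=y_0(d)\in(0,1)$ such that $\lambda=1-\rho^2J\ge\frac12$ on
$\{\rho\le2y_0\}$. Let $\Sigma=\{\rho=y_0\}$. By Lemma \ref{interior} and the implicit
function theorem, each point of $\Sigma$ is the center of a chart $x\in[-b,b]^n$ of
$\Sigma$, with $b$ controlled. In it the induced metric is uniformly equivalent to the
Euclidean one and has controlled derivatives of all orders.

Extend $x$ to be constant along the flow of $N/\lambda$, and put $y=x^0=\rho$. These charts
cover the collar $\{\rho\le y_0\}$. On $Q=[-b,b]^n\times(0,y_0]$ we have
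$N=\lambda\p_y$ and
\begin{equation}\label{flow}
g=\lambda^{-1}dy^2+g_{\alpha\beta}\,dx^\alpha dx^\beta,\qquad
\p_yg_{\alpha\beta}=\Theta_{\alpha\beta},\qquad
\Theta:=2\lambda^{-1}\nabla^2\rho=-2y\lambda^{-1}S ,
\end{equation}
where $1\le\alpha,\beta\le n$. Since $|\Theta|\le C$, the metric $g$ is uniformly
equivalent to the Euclidean metric on $Q$. The flow is $C^{k-1}$ up to $M$, so $J$ and the
components of $S$ lie in $C^{k-2}(\overline Q)$, so far with no controlled bound. Because
the center of the chart is arbitrary, we may decrease $b$ by a fixed factor finitely many
times.

Let $D$ denote partial differentiation in $(x,y)$. For $\sigma\in\mathbb R$ and $u$ smooth
on $Q$, write $u\in\CC^\sigma$ if
\[
|D^ju|\le C_{j,\eps}\,(1+y^{\sigma-j-\eps})\qquad\text{for all }j\ge0,\ \eps>0,
\]
with controlled constants. For a tensor, this refers to its components. Call $u$
\emph{tame} if it lies in some $\CC^\sigma$. Each point of $Q$ at height $y$ lies in a cube
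in $Q$ of side $cy$ on which the height is comparable to $y$, where $c$ is controlled. We
call these \emph{Whitney cubes}.

\begin{lemm}\label{calc}\leavevmode
\begin{enumerate}
\item[(a)] $D\CC^\sigma\subset\CC^{\sigma-1}$ and $y\,\CC^\sigma\subset\CC^{\sigma+1}$. If
$\tau\ge\max(\sigma,0)$, then $\CC^\tau\cdot\CC^\sigma\subset\CC^\sigma$. If
$u\in\CC^\sigma$, $\sigma\ge0$ and $u\ge1/C$, then $1/u\in\CC^\sigma$.
\item[(b)] If $u$ is tame and $\p_yu\in\CC^{\sigma-1}$, then $u\in\CC^\sigma$.
\item[(c)] If $u$ is tame, and for every $\eps>0$ its oscillation on Whitney cubes at
height $y$ is at most $C_\eps y^{\sigma-\eps}$, then $u\in\CC^\sigma$.
\item[(d)] If $u\in\CC^{l+\gamma}$ for an integer $l\ge0$, then
$\|u\|_{C^{l,\gamma'}(\overline Q)}$ is controlled for each $\gamma'<\gamma$.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (a) is the Leibniz rule. For (b), only the derivatives $\p_x^ju$ need an argument.
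They are controlled at $y=y_0$ because $u$ is tame, and we integrate their $y$-derivatives
from there.

For (c), let $u\in\CC^{\sigma'}$ and apply the interpolation inequality on a Whitney cube:
for $1\le j<q$,
\[
|D^ju|\le Cy^{-j}(\operatorname{osc}u)^{1-j/q}
\bigl(\operatorname{osc}u+y^q\sup|D^qu|\bigr)^{j/q}.
\]
For $q>\sigma'$ we have $y^q|D^qu|\le C_qy^{\sigma'-1}$. Taking $q$ large gives
$|D^ju|\le Cy^{\sigma-j-2\eps}$, and (b) applies.

For (d), we have $|D^{l+1}u|\le Cy^{\gamma'-1}$. Join two points at distance $\delta$ by
moving each upward by $\delta$, or as far as $y_0$, and then joining the new points by a
segment. Integrating along this path gives the bound $C\delta^{\gamma'}$ for the
increment of $D^lu$.
\end{proof}

\begin{lemm}\label{start}
We have $J,S\in\CC^0$. If $J,S\in\CC^\sigma$ with $\sigma\ge0$, then
$g,g^{-1}\in\CC^{\sigma+2}$.
\end{lemm}

\begin{proof}
We first show by induction that $|D^jg|\le C_jy^{-j}$. By \eqref{int2},
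$|\nabla^q\Theta|\le Cy^{-1-q}$ and $|\nabla^q\lambda|\le Cy^{-q}$. Let $j\ge1$ and suppose
that the claim holds below order $j$. Express partial derivatives through covariant
derivatives and Christoffel symbols $\Gamma$. Among the derivatives of $\lambda$ and
$\Theta$ of order at most $j$, the only term that involves $D^jg$ is
$D^{j-1}\Gamma*\Theta$, in $D^j\Theta$. Since $|\Theta|\le C$, we get
\[
|D^j\lambda|+|D^{j-1}\Theta|\le Cy^{-j},\qquad|D^j\Theta|\le C(y^{-1-j}+|D^jg|).
\]
By \eqref{flow}, all derivatives of $g$ of order $j$ are therefore $O(y^{-j})$, except
possibly the purely tangential derivatives $G=(\p_x^jg_{\alpha\beta})$. These satisfy
$|\p_yG|\le C(y^{-1-j}+|G|)$. Gronwall's inequality, started from $y=y_0$, gives
$|G|\le Cy^{-j}$ and completes the induction.

So $g$ is tame, and by \eqref{int2} so are $J$ and $S$. They are bounded by (H), so they
lie in $\CC^0$ by Lemma \ref{calc}(c). Finally, if $J,S\in\CC^\sigma$, then
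$\lambda=1-y^2J\in\CC^{\sigma+2}$ and $\Theta\in\CC^{\sigma+1}$. Now use \eqref{flow} and
Lemma \ref{calc}(a),(b).
\end{proof}

\subsection{A linear estimate}

Put $a^{\alpha\beta}=g^{\alpha\beta}/\lambda$. For an integer $m$, let
\[
P_mu=y\,(u_{yy}+a^{\alpha\beta}u_{\alpha\beta})-m\,u_y .
\]

\begin{lemm}\label{linear}
Let $m,l\ge0$ be integers, let $\tau=l+\gamma$, and suppose that
$a^{\alpha\beta}\in\CC^{\tau+1}$. Let $u\in C^l(\overline Q)$ satisfy
\[
u\in\CC^{\tau-1},\qquad P_mu\in\CC^{\tau-1},\qquad\|u(\cdot,0)\|_{C^{l,\gamma}}\le C .
\]
Then $u\in\CC^\tau$, after $b$ is halved.
\end{lemm}

\begin{proof}
Multiplying $u$ by a cut-off function of $x$ preserves the hypotheses, so we may assume
that $u$ vanishes near the lateral boundary of $Q$. Let $z$ be a derivative of $u$ of order
$l$ that contains $\p_y$ exactly $j$ times. We prove by induction on $j$ that
$z\in\CC^\gamma$. The case $j=l$ and Lemma \ref{calc}(b) then give $u\in\CC^\tau$.

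If $j\ge1$, write $z=\p_yz'$, where $z'$ is a derivative of $u$ of order $l-1$.
Differentiate $P_mu$. Each term in which a derivative falls on $a^{\alpha\beta}$ is a
function in $\CC^0$ times either $yD^qu$ with $q\le l+1$, or $D^qu$ with $q\le l$. Such
terms lie in $\CC^{\gamma-1}$. Hence
\begin{equation}\label{diff}
P_{m-j}z+j\,a^{\alpha\beta}z'_{\alpha\beta}\in\CC^{\gamma-1}.
\end{equation}
Fix any $\theta\in(0,\gamma)$.

\smallskip\noindent
\emph{The case $j=0$.} Here $|P_mz|\le Cy^{\theta-1}$. Fix $\zeta_0=(x_0,0)\in\overline Q$
and, for $\zeta=(x,y)$, put
\[
\psi=A\,|\zeta-\zeta_0|^\theta+B\,y^\theta .
\]
Choose $A$ so that $|z-z(\zeta_0)|\le A|\zeta-\zeta_0|^\theta$ on $\{y=0\}$. Then this also
holds on the lateral boundary, where $z=0$. Since $|\zeta-\zeta_0|\ge y$, we have
\[
\bigl|P_m|\zeta-\zeta_0|^\theta\bigr|\le Cy^{\theta-1},\qquad
P_my^\theta=-\theta(m+1-\theta)\,y^{\theta-1}.
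\]
So for a controlled $B$ we have $P_m\psi<-|P_mz|$ in $Q$, and $\psi\ge|z-z(\zeta_0)|$ on
$\{y=y_0\}$. By the maximum principle, $|z-z(\zeta_0)|\le\psi$ on $Q$. Thus the oscillation
of $z$ on Whitney cubes is $O(y^\theta)$, and $z\in\CC^\gamma$ by Lemma \ref{calc}(c).

\smallskip\noindent
\emph{The case $j\ge1$.} By induction $\p_\beta z'\in\CC^\gamma$. So $z'_{\alpha\beta}$ and
$yz_{\alpha\beta}=y\,\p_yz'_{\alpha\beta}$ lie in $\CC^{\gamma-1}$. With $p=j-m$,
\eqref{diff} therefore gives
\[
|\p_y(y^pz_y)|\le Cy^{p+\theta-2}.
\]
If $p\le0$, integrate from $y_0$. If $p\ge1$, the right side is integrable at $0$, so
$y^pz_y$ has a limit as $y\to0$. This limit is zero, because otherwise $z$ would be
unbounded, and we integrate from $0$. In both cases $|z_y|\le Cy^{\theta-1}$. By Lemma
\ref{calc}(c) we get $z_y\in\CC^{\gamma-1}$, and then $z\in\CC^\gamma$ by Lemma
\ref{calc}(b).
\end{proof}

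\subsection{Regularity of $g^*$}

\begin{prop}\label{reg}
Under \textup{(H)}, we have $g,g^{-1}\in\CC^{k+\gamma}$. In particular,
$\|g\|_{C^{k,\gamma'}(\overline Q)}$ is controlled for each $\gamma'<\gamma$.
\end{prop}

\begin{proof}
We show successively, for $l=0,\dots,k-2$ and $\tau=l+\gamma$, that $J,S\in\CC^\tau$. By
Lemma \ref{start} or the previous step, $J,S\in\CC^\sigma$ with $\sigma=\max(\tau-1,0)$.
Hence $g,g^{-1}\in\CC^{\sigma+2}$, $\Gamma\in\CC^{\sigma+1}$ and $Rm\in\CC^\sigma$.

In particular $h=g_{\alpha\beta}(\cdot,0)$ is controlled in $C^{l+1}$. So the intrinsic
bound on $Ric_h$ in (H) controls its components in $C^{l,\gamma}$. By \eqref{data}, the
boundary values of $J$ and $S$ are controlled in $C^{l,\gamma}$.

Equation \eqref{eqJ}, multiplied by $y/\lambda$, reads
\[
P_0J=y\,\Gamma*DJ+y\,Rm*Rm\in\CC^\sigma\subset\CC^{\tau-1}.
\]
By Lemma \ref{linear}, $J\in\CC^\tau$. Hence $DJ$ and $y\nabla^2J$ lie in $\CC^{\tau-1}$.
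Equation \eqref{eqS}, divided by $\lambda$, gives for each component of $S$
\[
P_{d-4}S_{\mu\nu}=y\,\Gamma*DS+(yD\Gamma+y\,\Gamma*\Gamma+\Gamma)*S
+y\,Rm*Rm+y\nabla^2J+DJ ,
\]
up to coefficients that are polynomial in $g$ and $g^{-1}$. The right side lies in
$\CC^{\tau-1}$, so $S\in\CC^\tau$ by Lemma \ref{linear}.

After the step $l=k-2$, Lemma \ref{start} gives $g,g^{-1}\in\CC^{k+\gamma}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{The curvature bound}

\begin{prop}\label{curv}
There are $\eps_0\in(0,1]$ and $K_0$, depending only on $d$ and $Y_0$, such that
$|W^+|_+\le\eps_0$ and $\|Ric_h\|_{C^{0,1}}\le1$ imply $|Rm|\le K_0$ on $\overline X$.
\end{prop}

Suppose not. Then there is a sequence with $\|Ric_h\|_{C^{0,1}}\le1$,
$\sup|W^+|_+\to0$ and $K=\max|Rm|\to\infty$. We omit the index, and limits are taken along
this sequence. Replace $h$ by $Kh$. This does not change $g^+$, and now
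\begin{equation}\label{norm}
\max|Rm|=1,\qquad\sup|W^+|_+\to0,\qquad\|Ric_h\|_{C^{0,1}}\to0 .
\end{equation}
By Proposition \ref{reg} with $k=2$ and $\gamma=1$, the components of $g$, $Rm$ and $S$ are
uniformly bounded in $C^{0,1/2}(\overline Q)$. With \eqref{data}, this gives
\begin{equation}\label{small}
|S|+|J|\le C\rho^{1/2}+o(1)\qquad\text{on }\{\rho\le y_0\}.
\end{equation}

\begin{lemm}\label{flat}
Under \eqref{norm}, for each fixed $L\ge1$ we have $\rho^2J\to0$ uniformly on
$\{\rho\le L\}$.
\end{lemm}

\begin{proof}
Distances, geodesics and Laplacians in this proof are those of $g^+$. Fix a small $\eta>0$.
All statements below hold far enough along the sequence, with $C$ independent of $\eta$ and
$L$. Let $\Sigma_\eta=\{\rho=\eta\}$, and let
\[
E:\Sigma_\eta\times[0,t_1]\to X,\qquad
E(x,t)=\exp_x\bigl(t\,\nabla_+\phi/|d\phi|_+\bigr),\qquad t_1=\tfrac98\log\tfrac1\eta .
\]
Put $r=\eta e^t$, so that $\eta\le r\le\eta^{-1/8}$.

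\smallskip\noindent
\emph{Step 1. The parallel hypersurfaces are almost horospheres.}
Their shape operator $U$ satisfies the Riccati equation $U'+U^2=I-\mathcal W$, where
$\mathcal W=W^+(\cdot,\p_t)\p_t$. Hence $V=r^{-2}(U+I)$ satisfies
\[
V'=-r^2V^2-r^{-2}\mathcal W .
\]
By \eqref{hess}, $U(0)=-\lambda^{1/2}I-\lambda^{-1/2}\eta^2g^{-1}S$ on $T\Sigma_\eta$. So
\eqref{small} gives $|V(0)|\le C_0\eta^{1/2}$. As long as $|V|\le2C_0\eta^{1/2}$,
integration gives
\[
|V|\le C_0\eta^{1/2}+2C_0^2\eta^{3/4}+C\eta^{-2}\sup|W^+|_+<2C_0\eta^{1/2}.
\]
So this bound persists up to $t_1$. There are thus no focal points, and $E$ is a local
diffeomorphism. We pull $g^+$ and $\phi$ back by $E$. On the compact manifold
$\Sigma_\eta\times[0,t_1]$ we then have
\begin{equation}\label{mean}
|\Delta_+t+n|=r^2|\tr V|\le C\eta^{1/2}r^2\le C\eta^{1/4}.
\end{equation}

\smallskip\noindent
\emph{Step 2. Comparison of $\rho$ with $r$.}
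Let $w=\log r-\phi$. It vanishes at $t=0$, and $0\le\p_tw\le2$ by Lemma \ref{lip}. Let
$\mathcal L=\Delta_++(d-4)\p_t$. By \eqref{adapted} and \eqref{mean},
\begin{align*}
\mathcal Lw&=\Delta_+t+n+\tfrac{d-4}{2}|dw|_+^2\ge-C\eta^{1/2}r^2,\\
\mathcal Lr^2&=\bigl(2(\Delta_+t+n)-2\bigr)r^2\le-r^2 .
\end{align*}
So $\mathcal L(w-\eta^{1/8}r^2)>0$. Also $w-\eta^{1/8}r^2$ is negative at $t=0$, and at
$t=t_1$ it is at most $2t_1-\eta^{-1/8}<0$. The maximum principle gives
\begin{equation}\label{w}
0\le w\le\eta^{1/8}r^2 .
\end{equation}

\smallskip\noindent
\emph{Step 3. Conclusion.}
Take $\eta$ so small that $2eL\le\eta^{-1/8}$ and $4L^2\eta^{1/8}<\log2$. A point of
$\{\rho\ge\eta\}$ at distance $t\le t_1$ from $\Sigma_\eta$ has the form $E(x,t)$. Consider
the compact set of points of $\{\rho\ge\eta\}$ at distance at least $\log(2L/\eta)$ from
$\Sigma_\eta$. On its boundary $\rho=2Le^{-w}>L$, by \eqref{w}. Since $\phi$ is
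superharmonic, $\rho>L$ on the whole set. So each point with $\eta\le\rho\le L$ is some
$E(x,t)$ with $r\le2L$.

On $\{x\}\times[t,t+1]$ we have $0\le w\le CL^2\eta^{1/8}$ by \eqref{w}, and
$|\p_t^2w|\le C$ by \eqref{int1}. Taylor's formula with step $\eta^{1/16}$ gives
$\p_tw(x,t)\le CL^2\eta^{1/16}$. Since $\p_tw\ge1-|d\phi|_+$, we obtain
\[
0\le\rho^2J=1-|d\phi|_+^2\le2\,\p_tw\le CL^2\eta^{1/16}.
\]
On $\{\rho\le\eta\}$ we have $|\rho^2J|\le C\eta^2$. As $\eta$ is arbitrarily small, the
lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{curv}]
Fix $L\ge1/y_0$ and let $F=\rho^2J=1-|d\phi|_+^2$. By \eqref{int1}, all $g^+$-derivatives
of $F$ are bounded. A unit $g^+$-ball centered in $\{\rho\le L\}$ lies in
$\{\rho\le eL\}$, where $F\to0$ by Lemma \ref{flat}. By interpolation, $F$,
$|\nabla_+F|_+$ and $|\nabla_+^2F|_+$ tend to zero uniformly on $\{\rho\le L\}$. Then, by
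\eqref{eqJ} and \eqref{int1},
\[
2\rho^4|S|^2=(d+2)F^2-\rho^4\Delta(\rho^{-2}F)\to0\qquad\text{on }\{\rho\le L\}.
\]
Also $\rho^2|W|=|W^+|_+\to0$. By \eqref{ric}, it follows that $|Rm|\to0$ uniformly on
$\{1/L\le\rho\le L\}$.

On $\{\rho\ge L\}$ we have $|Rm|\le CL^{-2}$, by \eqref{int2}. On $\{\rho\le1/L\}$, the
H\"older bound for $Rm$ along the flow lines gives $|Rm|\le CL^{-1/2}+o(1)$. For large $L$
these estimates contradict $\max|Rm|=1$.
\end{proof}

\subsection{Compactness}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\delta_0$ so that \eqref{pinch} holds with $\eps=\eps_0$. Precompactness of
$\{h_i\}$ bounds $\vol(h_i)$ and $\|Ric_{h_i}\|_{C^{k-2,\gamma}}$. Multiply all the $h_i$
by one large constant, so that the latter norm is at most $1$. Then Proposition \ref{curv}
applies. After a second common rescaling, (H) holds for every $i$.

We next bound the size of the interior. Let $y_1=y_0/10$. By \eqref{adapted}, the
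divergence theorem and \eqref{flow},
\[
\frac{d+2}{2}\vol_+\{\rho\ge y_1\}\le\int_{\{\rho=y_1\}}|d\phi|_+\,dA_+
\le Cy_1^{-n}\vol(h_i)\le C .
\]
Unit $g^+$-balls centered in $\{\rho\ge y_0\}$ lie in $\{\rho\ge y_1\}$, and their volumes
are bounded below by (A). So only a bounded number of them can be disjoint. A shortest
$g^+$-geodesic from a point of $\{\rho\ge y_0\}$ to $\Sigma$ stays in $\{\rho\ge y_0\}$,
and therefore has bounded length. By Lemma \ref{lip}, $\rho\le C$ on $X_i$. Together with
\eqref{flow} on the collar, this bounds the volume of $g_i^*$.

On $\{\rho\ge y_0/2\}$, Lemma \ref{interior} now provides charts of a fixed size in which
$g_i^*$ is bounded in $C^\infty$. On the collar, Proposition \ref{reg} provides charts of a
fixed size in which it is bounded in $C^{k,\gamma'}$ for each $\gamma'<\gamma$. The
transformation law of the Christoffel symbols shows that an isometry between
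$C^{k,\gamma'}$ metrics is $C^{k+1,\gamma'}$, with a corresponding bound. So these charts
are $C^{k+1,\gamma'}$ compatible with each other and with the given smooth structure. Now
(C) yields the diffeomorphisms $\Phi_i$.

Finally, suppose that the $h_i$ converge on a fixed $M$. The maps
$f_i=\Phi_i|_{\p X_\infty}$ are isometries between two convergent sequences of metrics. By
the same bound, a subsequence converges to a diffeomorphism in $C^{k+1,\gamma'}$ for all
$\gamma'<\gamma$. Fix $i_0$ so large that $f_i^{-1}\circ f_{i_0}$ is $C^1$-close to the
identity for all $i\ge i_0$. Write this map as the exponential of a small vector field, and
cut that field off in a collar. This extends it to a diffeomorphism $\Psi_i$ of
$\overline X_\infty$, and the $\Psi_i$ converge in $C^{k+1,\gamma'}$. The maps
\[
\Phi_i\circ\Psi_i\circ\Phi_{i_0}^{-1}:\overline X_{i_0}\to\overline X_i
\]
are the identity on $M$, and the pull-backs of $g_i^*$ under them converge in
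$C^{k,\gamma'}$ for all $\gamma'<\gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An1} M. T. Anderson, \emph{Ricci curvature bounds and Einstein metrics on compact
manifolds}, J. Amer. Math. Soc. 2 (1989), 455--490.

\bibitem{An2} M. T. Anderson, \emph{Einstein metrics with prescribed conformal infinity on
4-manifolds}, Geom. Funct. Anal. 18 (2008), 305--366.

\bibitem{AKKLT} M. Anderson, A. Katsuda, Y. Kurylev, M. Lassas and M. Taylor,
\emph{Boundary regularity for the Ricci equation, geometric convergence, and Gel'fand's
inverse boundary problem}, Invent. Math. 158 (2004), 261--321.

\bibitem{BG} E. Bahuaud and R. Gicquaud, \emph{Conformal compactification of
asymptotically locally hyperbolic metrics}, J. Geom. Anal. 21 (2011), 1085--1118.

\bibitem{BKN} S. Bando, A. Kasue and H. Nakajima, \emph{On a construction of coordinates
at infinity on manifolds with fast curvature decay and maximal volume growth}, Invent.
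Math. 97 (1989), 313--349.

\bibitem{CC} J. S. Case and S.-Y. A. Chang, \emph{On fractional GJMS operators}, Comm.
Pure Appl. Math. 69 (2016), 1017--1061.

\bibitem{CG} S.-Y. A. Chang and Y. Ge, \emph{Compactness of conformally compact Einstein
manifolds in dimension 4}, Adv. Math. 340 (2018), 588--652.

\bibitem{CG2} S.-Y. A. Chang and Y. Ge, \emph{On the problem of filling by a
Poincar\'e--Einstein metric in dimension 4}, arXiv:2509.18430.

\bibitem{CG3} S.-Y. A. Chang and Y. Ge, \emph{A rigidity theorem on conformally compact
Einstein manifolds in high dimensions}, arXiv:2601.21441.

\bibitem{CGJQ} S.-Y. A. Chang, Y. Ge, X. Jin and J. Qing, \emph{Perturbation compactness
and uniqueness for a class of conformally compact Einstein manifolds}, Adv. Nonlinear
Stud. 24 (2024), 247--278; arXiv:2107.03075.

\bibitem{CGQ} S.-Y. A. Chang, Y. Ge and J. Qing, \emph{Compactness of conformally compact
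Einstein 4-manifolds II}, Adv. Math. 373 (2020), 107325.

\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel
estimates for functions of the Laplace operator, and the geometry of complete Riemannian
manifolds}, J. Differential Geom. 17 (1982), 15--53.

\bibitem{CDLS} P. T. Chru\'sciel, E. Delay, J. M. Lee and D. N. Skinner, \emph{Boundary
regularity of conformally compact Einstein metrics}, J. Differential Geom. 69 (2005),
111--136.

\bibitem{DJ} S. Dutta and M. Javaheri, \emph{Rigidity of conformally compact manifolds
with the round sphere as the conformal infinity}, Adv. Math. 224 (2010), 525--538.

\bibitem{FG} C. Fefferman and C. R. Graham, \emph{$Q$-curvature and Poincar\'e metrics},
Math. Res. Lett. 9 (2002), 139--151.

\bibitem{FG12} C. Fefferman and C. R. Graham, \emph{The ambient metric}, Ann. of Math.
Studies 178, Princeton University Press, 2012.

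\bibitem{GL} C. R. Graham and J. M. Lee, \emph{Einstein metrics with prescribed conformal
infinity on the ball}, Adv. Math. 87 (1991), 186--225.

\bibitem{GZ} C. R. Graham and M. Zworski, \emph{Scattering matrix in conformal geometry},
Invent. Math. 152 (2003), 89--118.

\bibitem{HJ} Q. Han and X. Jiang, \emph{Boundary expansions for minimal graphs in the
hyperbolic space}, arXiv:1412.7608.

\bibitem{He} D. W. Helliwell, \emph{Boundary regularity for conformally compact Einstein
metrics in even dimensions}, Comm. Partial Differential Equations 33 (2008), 842--880.

\bibitem{LW} S. Lee and F. Wang, \emph{Rigidity of Poincar\'e--Einstein manifolds with
flat Euclidean conformal infinity}, arXiv:2503.06062.

\bibitem{LQS} G. Li, J. Qing and Y. Shi, \emph{Gap phenomena and curvature estimates for
conformally compact Einstein manifolds}, Trans. Amer. Math. Soc. 369 (2017), 4385--4413.

\bibitem{Lin} F.-H. Lin, \emph{On the Dirichlet problem for minimal graphs in hyperbolic
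space}, Invent. Math. 96 (1989), 593--612.

\bibitem{MWYZ} L. Mazurowski, T. Wang, X. Yao and X. Zhou, \emph{A Poincar\'e--Einstein
Liouville theorem and the Yamabe invariant of lens spaces}, arXiv:2611.08957.

\bibitem{Pe} P. Petersen, \emph{Riemannian geometry}, 3rd ed., Grad. Texts in Math. 171,
Springer, 2016.

\bibitem{WZ} F. Wang and H. Zhou, \emph{A note on the compactness of
Poincar\'e--Einstein manifolds}, arXiv:2106.01704.

\end{thebibliography}
\end{document}
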